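\documentclass[aps,prl,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{Reviving the interference at any jet multiplicity: the anomalous gluon self-interaction in the high-energy limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An interference that changes sign over the phase space is best measured with observables that follow its sign. For the anomalous gluon operator in the SMEFT, efficient observables have been identified for three-jet production. We derive the tree-level interference for any number of jets in the limit of large rapidity separations. Besides modifying the Lipatov vertex, the operator generates an exchange without a $t$-channel pole, which first interferes in four-jet production. The outcome is a closed formula, independent of flavours and parton densities, whose sign recovers the entire measurable interference at every multiplicity. Its azimuthal average vanishes for three jets and has a fixed sign for four or more. We also find a moment of the two most forward jets that has no Standard Model contribution at this accuracy and determines both the CP-even and CP-odd coefficients, whatever the number of other jets.
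\end{abstract}

\maketitle

\subparagraph{Introduction}
In the Standard Model Effective Field Theory (SMEFT), particles with masses beyond the reach of a collider appear as corrections to the Standard Model (SM) Lagrangian \cite{SMEFT},
\begin{equation}
\mathcal{L}=\mathcal{L}_{SM}+\sum_i\frac{C_i}{\Lambda^2}\,O_i+\Ord(1/\Lambda^4).
\end{equation}
Their leading effect on a cross section is the interference $\sigma^{1/\Lambda^2}$ with the SM. This term can be removed by helicity selection rules \cite{Simmons,Azatov}, or hidden by cancellations between different kinematic regions.

Degrande and Maltoni \cite{DM} quantified the second effect through
\begin{equation}
\sigma^{|\text{meas}|}=\int d\Phi_\text{meas}\left|\frac{d\sigma^{1/\Lambda^2}}{d\Phi_\text{meas}}\right| ,
\label{eq:meas}
\end{equation}
where unobserved flavours, colours and helicities are summed inside the absolute value. No asymmetry of the measured momenta can exceed this quantity. For the triple-gluon operator, their simulation of three-jet production showed that the transverse sphericity recovers more than 80\% of it (see also \cite{Thesis}). They also noted that the four-jet interference can be as large as the three-jet one, and they left higher multiplicities open.

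In this letter we treat all multiplicities analytically, at tree level and at leading power in the rapidity separations. We obtain the interference for any number of rapidity-ordered jets, Eq.~\eqref{eq:R}, and its sign-definite azimuthal average, Eq.~\eqref{eq:Ravg}. We then derive a relation, Eq.~\eqref{eq:moment}, that requires only two jets to be isolated and holds for an arbitrary remainder of the event.

\subparagraph{Framework}
We consider the operator
\begin{equation}
O_G=g f^{abc}\,G^{a\mu}{}_{\nu}\,G^{b\nu}{}_{\rho}\,G^{c\rho}{}_{\mu},
\end{equation}
with $G^a_{\mu\nu}=\partial_\mu A^a_\nu-\partial_\nu A^a_\mu+gf^{abc}A^b_\mu A^c_\nu$, and its CP-odd partner, in which one field strength is replaced by its dual. Their coefficients are $C_G$ and $\tilde C_G$, and all others are set to zero. The opposite sign convention for the covariant derivative reverses both.

Multijet and dijet data constrain $C_G$ through the quadratic term \cite{Krauss,Hirschi,Goldouzian}. Dixon and Shadmi \cite{DS} computed the five-parton amplitudes that enter the interference, so our three-jet case is a limit of their result. The four-jet interference has been evaluated numerically \cite{Hirschi,DM}. At higher multiplicity, closed expressions are known for amplitudes with exactly three gluons of one helicity, and recursive rules for the others \cite{DGK,BD,GQS}. The interference needs the latter amplitudes too, and we are not aware of an earlier derivation of their high-energy limit. The pure QCD limit is well known \cite{BFKL,DFM}.

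We use $v^\pm=(v^0\pm v^3)/\sqrt2$. For transverse components we write $v=v^1+iv^2$ and $\bar v=v^1-iv^2$, so that $u\cdot v=(u\bar v+\bar uv)/2$. On fields, a bar only reverses this explicit $i$. Expanding the indices gives
\begin{equation}
O_G=6gf^{abc}\left(G^{a+-}\delta^{ij}+G^{aij}\right)G^{b+i}G^{c-j}.
\end{equation}
With $W=G^{+-}+iG^{12}$, $P=G^{+1}+iG^{+2}$ and $N=G^{-1}+iG^{-2}$, the two operators combine into
\begin{equation}
\delta\mathcal{L}=3gf^{abc}\left(\kappa\,W^aP^b\bar N^c+\bar\kappa\,\bar W^a\bar P^bN^c\right),
\label{eq:dL}
\end{equation}
where $\kappa=(C_G+i\tilde C_G)/\Lambda^2$. This also fixes the sign convention for the dual tensor.

We call $\M$ the QCD amplitude and $\delta\M$ the one with a single insertion. The latter equals $\delta\mathcal L$ evaluated on the perturbative solution of the QCD field equations that is generated by the external plane waves \cite{BG,RS}. We denote by $[\,\cdot\,]_S$ the coefficient that is linear in each external leg of a subset $S$. Then $\delta\M$ is a sum over partitions of the legs into three non-empty subsets, one for each factor in Eq.~\eqref{eq:dL}. The field equation fixes $[A^\mu]_S$ up to a multiple of the momentum $p_S^\mu$. Since $\delta\mathcal L$ is gauge invariant, we may choose a different gauge condition for each $S$.

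\subparagraph{Scattering of two clusters}
Let the forward cluster $F$ consist of one incoming parton and any number of outgoing ones, all with $p^+\sim Q$. The backward cluster $B$ has $p^-\sim Q$. We take $Q\to\infty$ at fixed, generic transverse momenta and momentum fractions, and call $q$ the momentum that flows from $F$ to $B$. In the gauge $A^+=0$ we define
\begin{align}
J_F^a&=\big[gf^{abc}A^{bi}\partial^+A^{ci}+g\bar\psi\gamma^+T^a\psi\big]_F,\nonumber\\
K_F^a&=\big[gf^{abc}A^{b}\partial^+A^{c}\big]_F ,
\label{eq:JK}
\end{align}
and $\bar K_F$ in the same way with $\bar A$. The quantities for $B$ follow from $+\leftrightarrow-$. Here $J$ is the colour current, while $K$ carries two units of angular momentum about the beam. In Lorenz gauge, the large components of the fields of the whole clusters are
\begin{equation}
\alpha=[A^+]_F=-\frac{J_F}{|q|^2},\qquad \beta=[A^-]_B=-\frac{J_B}{|q|^2}.
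\end{equation}
We now show that, at the leading order $Q^2$,
\begin{align}
\M&=\alpha^aJ_B^a,\nonumber\\
\delta\M&=\delta J_F^a\beta^a+\alpha^a\delta J_B^a
-\tfrac32\big(\kappa K_F^a\bar K_B^a+\bar\kappa\bar K_F^aK_B^a\big),
\label{eq:two}
\end{align}
where $\delta J_F$ depends only on $F$ and $\delta J_B$ only on $B$. The last term has no pole in $|q|^2$.

We impose $A^+=0$ on the proper subsets of $F$ and $A^-=0$ on those of $B$. We call a subset mixed if it contains a non-empty proper part of each cluster, and use Lorenz gauge for it. The sizes of the fields are collected in Table~\ref{tab:count}. The first two rows follow from boost covariance, and the third from induction on the number of legs. Indeed, the gluon source of a mixed subset is at most $\Ord(Q)$, because it contains either gluon fields with at most one derivative or a quark bilinear, whereas $p_S^2\sim Q^2$. Its quark source is at most $\Ord(Q^{1/2})$, and the quark propagator is $\Ord(1/Q)$.

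\begin{table}
\caption{Upper bounds on the size of the fields for a subset $S$ of external legs. Barred quantities obey the same bounds.}
\label{tab:count}
\begin{tabular}{c|ccc|ccc}
$S$ & $A^i$ & $A^\pm$ & $\psi$ & $P$ & $N$ & $W$\\ \hline
proper subset of $F$ & $1$ & $Q^{-1}$ & $Q^{1/2}$ & $Q$ & $Q^{-1}$ & $1$\\
proper subset of $B$ & $1$ & $Q^{-1}$ & $Q^{1/2}$ & $Q^{-1}$ & $Q$ & $1$\\
mixed & $Q^{-1}$ & $Q^{-1}$ & $Q^{-1/2}$ & $1$ & $1$ & $1$\\ \hline
\end{tabular}
\end{table}

Consider first the partitions in which no subset contains a whole cluster. By the table, $WP\bar N$ reaches $Q^2$ only if $P$ is taken on a proper subset of $F$ and $\bar N$ on one of $B$. The remaining subset is then mixed. Below, a subscript $F$ or $B$ on a field indicates a proper subset of that cluster.

On the mixed subset, $G^{a12}=gf^{abc}\epsilon^{ij}A_F^{bi}A_B^{cj}$ at leading power. The terms of order $Q$ in the $+$ component of the Yang--Mills equation give
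\begin{equation}
\partial^+G^{a+-}=gf^{abc}A_B^{bi}\,\partial^+A_F^{ci}.
\end{equation}
Quarks do not contribute here, since $\gamma^+$ selects the small components of a backward spinor. At this order $\partial^+$ acts only on the forward field, so
\begin{equation}
W^a=-gf^{abc}A_F^b\,\bar A_B^c .
\end{equation}
This is the longitudinal field familiar from collisions of classical colour sources \cite{Glasma}. The $\kappa$ term of Eq.~\eqref{eq:dL} becomes
\begin{equation}
-3g^2\kappa\,f^{abc}f^{ade}\,\big[(\partial^+A^b)A^d\big]_F\,\big[(\partial^-\bar A^c)\bar A^e\big]_B .
\end{equation}
The total plus momentum of $F$ and the total minus momentum of $B$ are $\Ord(1/Q)$. Each bracket is therefore antisymmetric in its colour indices, and the Jacobi identity replaces $f^{abc}f^{ade}$ with $\frac12f^{abd}f^{ace}$. Together with the $\bar\kappa$ term, this is the last term of Eq.~\eqref{eq:two}.

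Suppose next that one subset is $F\cup B_1$, with $B_1$ a proper and possibly empty part of $B$. For non-empty $B_1$ we impose $A^-=0$. We boost to the frame in which the momenta of $B$ are of order one, which multiplies any field component by at most $Q$. The coefficients $[\,\cdot\,]_{F\cup B_1}$ obey linear equations whose kernels are built from backward fields and are of order one. These equations have two kinds of sources.

The first is the field of the whole cluster $F$. In this frame $\alpha=\Ord(Q^2)$, and its other components are at most of order one. The second consists of terms in which $F$ is divided among several factors. For non-empty $B_1$, such a term either has gluon fields and no derivative, or contains a mixed factor. By the table it is at most of order one before the boost, and at most $\Ord(Q)$ after it. The same bound holds for commutators in the field strength that divide $F$.

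Only $\alpha$ survives at leading power, so these partitions sum to an expression of the form $\alpha^a\delta J_B^a$. The mirror partitions give $\delta J_F^a\beta^a$, and amputating one leg of $B$ in the same solution gives $\M$. This proves Eq.~\eqref{eq:two}. If the clusters cannot exchange the flavour quantum numbers of a gluon, $J$ and $K$ vanish and the same counting bounds both amplitudes by $\Ord(Q)$.

When $F$ has one outgoing parton, the new terms are simple. For a quark, $K_F=\bar K_F=\delta J_F=0$. For a gluon only the cubic vertex contributes. A plane wave $e^\mu e^{ip\cdot x}$ with $e^+=0$ has $W=ie\bar p$ and $P=ip^+e$, while the field $\beta$ has $\bar N=-i\bar q\beta$. Hence
\begin{equation}
\delta J_F=-\tfrac32\big(\kappa\,\bar q^{\,2}K_F+\bar\kappa\,q^2\bar K_F\big),
\label{eq:flip}
\end{equation}
with $q=q^1+iq^2$. For a single gluon, $J_F$ conserves the helicity, while $K_F$ and $\bar K_F$ flip it. Thus $K$, $\bar K$ and $\delta J$ of a single parton never interfere with QCD at leading power.

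\subparagraph{Emission of an isolated gluon}
We add a gluon of momentum $k=q_1-q_2$ and colour $a$, at rapidity distances $\Delta y_1$ from $F$ and $\Delta y_2$ from $B$. Now $\alpha=-J_F/|q_1|^2$ and $\beta=-J_B/|q_2|^2$, and we define $\delta\alpha$ and $\delta\beta$ from $\delta J$ in the same way. In the gauge $e^+=0$, we label by $h=+$ and $h=-$ the polarisations $(e,\bar e)=(\sqrt2,0)$ and $(0,\sqrt2)$. For $h=+$ we find
\begin{align}
\M={}&-i\sqrt2\,gf^{abc}\,\frac{\bar q_1q_2}{k}\,\alpha^b\beta^c,\label{eq:lip}\\
\delta\M={}&-i\sqrt2\,gf^{abc}\Big\{\frac{\bar q_1q_2}{k}\big(\delta\alpha^b\beta^c+\alpha^b\delta\beta^c\big)\nonumber\\
&-3\kappa\,\bar k q_1\bar q_2\,\alpha^b\beta^c
+3\kappa\,q_1\,\alpha^b\bar K_B^c\nonumber\\
&-3\kappa\,\frac{\bar k\bar q_2}{k}\,K_F^b\beta^c\nonumber\\
&+\frac{3}{2k}\big(\kappa K_F^b\bar K_B^c+\bar\kappa\bar K_F^bK_B^c\big)\Big\}.
\label{eq:three}
\end{align}
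For $h=-$, barred and unbarred quantities are exchanged, including $\kappa$. Equation~\eqref{eq:lip} is the Lipatov vertex \cite{BFKL}.

To derive these expressions, we first note that the two limits $x_i=e^{-\Delta y_i}\to0$ commute. In Feynman gauge, each propagator denominator is a monomial in the $x_i$ times a function that is analytic and non-zero at the origin. Each amplitude is therefore a monomial times an analytic function. By Eq.~\eqref{eq:two} it has at most a simple pole in either variable, so $x_1x_2\M$ and $x_1x_2\delta\M$ are analytic at the origin. Quark exchange brings half-integer powers, with a relative suppression $x_i^{1/2}$. Cross sections thus receive relative corrections of order $e^{-\Delta y_i}$. The argument applies to any number of gaps.

We next compute the bilinears \eqref{eq:JK} for the cluster $F\cup\{k\}$. In the frame where $F$ is of order one, $k^+=\Ord(x_1)$, while $k^-$ and $e^-=e\cdot k/k^+$ are $\Ord(1/x_1)$. There are two kinds of terms.

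In the first, one factor is the gluon and the other is the field of the whole of $F$. In the gauge $A^+=0$ the latter has $A^i\simeq-q_1^i\alpha/k^+$. In the second, the gluon joins a proper subset of $F$. The only terms of order $1/x_1$ in the equations for $A^i$ and $\gamma^+\psi$ are then those in the covariant derivative $D^-$, which must annihilate these fields at leading power. The gluon therefore acts as a common colour rotation, with the eikonal factor $\mathcal S=e^-/k^-=e/k+\bar e/\bar k$. Adding the two kinds of terms,
\begin{align}
J^c_{Fk}&=igf^{abc}\big(2\,e\cdot q_1\,\alpha^b+\mathcal S J_F^b\big),\nonumber\\
K^c_{Fk}&=igf^{abc}\big(2\,e\,q_1\,\alpha^b+\mathcal S K_F^b\big),
\label{eq:slow}
\end{align}
and similarly for $\bar K_{Fk}$. The first line gives Eq.~\eqref{eq:lip}. For the cluster $\{k\}\cup B$ we replace $q_1$ with $-q_2$ and use the polarisation in the gauge $e^-=0$, whose transverse components are $(-\bar ek/\bar k,\,-e\bar k/k)$. This gives
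\begin{equation}
\bar K^b_{kB}=igf^{abc}\Big(-2e\,\frac{\bar k\bar q_2}{k}\,\beta^c+\mathcal S\bar K_B^c\Big).
\label{eq:mirror}
\end{equation}

Applying Eq.~\eqref{eq:two} to $F\cup\{k\}$ and $B$, with Eq.~\eqref{eq:slow}, produces all terms of Eq.~\eqref{eq:three} that contain $\delta\beta$, $K_B$ or $\bar K_B$. The remainder is $\delta J_{Fk}^c\beta^c$. Since $\delta J_{Fk}$ does not depend on $B$, we may take $B$ to be a single quark line.

We then reverse the order of the limits and apply Eq.~\eqref{eq:two} to $F$ and $\{k\}\cup B$. With Eq.~\eqref{eq:mirror}, this produces the terms $\delta\alpha\,\beta$ and $K_F\beta$. What is left is $\alpha^b\delta J^b_{kB}$, for which $F$ can be a quark line as well. A single diagram remains, with $W=ie\bar k$, $P=iq_1\alpha$ and $\bar N=-i\bar q_2\beta$ in Eq.~\eqref{eq:dL}. It equals $3i\sqrt2\,g\kappa f^{abc}\bar kq_1\bar q_2\alpha^b\beta^c$, which completes the derivation.

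The known amplitudes provide a check. For four gluons, let $\M_{00}$ be the QCD amplitude, $\M_{10}$ and $\M_{01}$ the $\kappa$ terms with one helicity flip, and $\M_{11}$ the one with two. Equations \eqref{eq:two} and \eqref{eq:flip} give
\begin{equation}
\left|\frac{\M_{11}}{\M_{00}}\right|=6|\kappa||q|^2,\qquad
\frac{\M_{10}\M_{01}}{\M_{00}\M_{11}}=\frac32\kappa|q|^2 .
\end{equation}
Equations (8) and (9) of Ref.~\cite{DS} give $6|tu/s|/\Lambda^2$ and $3tu/(2s\Lambda^2)$ for these ratios, in agreement for $\kappa=1/\Lambda^2$ and $s\gg|t|$. For the same $\kappa$, their five-gluon Eqs.~(12) and (13) give $\delta\M/\M\to-3\kappa|k|^2$ for a soft central gluon, as does Eq.~\eqref{eq:three}. The size and relative sign of the pole-free term are thus confirmed.

\subparagraph{Differential distributions}
Consider $n+2$ jets that are strongly ordered in rapidity. At leading power the $n$ inner ones are gluons, with transverse momenta $k_i=q_i-q_{i+1}$. The vector $q_i=a_ie^{i\phi_i}$ is minus the sum of the transverse momenta of all jets forward of gluon $i$, so it is measurable. We set $\theta_i=\phi_i-\phi_{i+1}$.

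Only amplitudes that conserve the helicities of the two outer lines interfere. Starting from the forward parton, we absorb the gluons into $F$ one at a time. All terms share the same chain of colour factors, so we can define the ratios $\rho=\delta\alpha/\alpha$, $u=K_F/\alpha$ and $\bar u=\bar K_F/\alpha$, which start from zero. For $h_m=+$, Eqs.~\eqref{eq:three} and \eqref{eq:slow} give
\begin{align}
u_m&=\frac{\bar q_{m+1}}{\bar q_m}\,(u_{m-1}+2k_mq_m),\quad
\bar u_m=\frac{\bar q_{m+1}}{\bar q_m}\,\bar u_{m-1},\nonumber\\
\rho_m&=\rho_{m-1}-3\kappa\,\frac{\bar k_m\bar q_{m+1}}{\bar q_mq_{m+1}}\,(k_mq_m+u_{m-1}).
\end{align}
For $h_m=-$ the bars are exchanged. Solving the recursion, $\delta\M/\M=\rho_n$ is
\begin{equation}
-3\kappa\!\!\sum_{\substack{i\le j\\ h_i=h_j=+}}\!\!(2-\delta_{ij})\,k_i\bar k_j\,e^{2i(\phi_i-\phi_{j+1})}\!\!\prod_{\substack{i<l<j\\ h_l=-}}\!\!e^{-2i\theta_l},
\label{eq:rho}
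\end{equation}
plus the complex conjugate of the same expression with all $h$ reversed. The terms with $i=j$ correct the Lipatov vertex. Those with $i<j$ come from the pole-free exchange and are not suppressed by the rapidity distance between the two gluons. A ladder of modified vertices alone would therefore be wrong from four jets on.

By Eq.~\eqref{eq:lip}, all $2^n$ polarisation assignments have the same $|\M|^2$. The condition $h_i=h_j=+$ has probability $1/2$ for $i=j$ and $1/4$ otherwise, and each intermediate gluon averages to $(1+e^{-2i\theta_l})/2$. The ratio of the interference to the SM differential cross section is $R_n=2\,\re\langle\rho_n\rangle_h$, that is
\begin{equation}
R_n=-6\,\re\Big[\kappa\sum_{i\le j}k_i\bar k_j\,e^{2i(\phi_i-\phi_{j+1})}\!\prod_{i<l<j}\!e^{-i\theta_l}\cos\theta_l\Big].
\label{eq:R}
\end{equation}
This ratio is common to all leading partonic channels, so the parton densities cancel. It follows that $\sigma^{|\text{meas}|}=\int d\sigma^{SM}|R_n|$, and the asymmetry between $R_n>0$ and $R_n<0$ has an efficiency of 100\% for every $n$. The ratio $R_n$ itself is the statistically optimal observable in the sense of Ref.~\cite{Optimal}.

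For three jets and real $\kappa$, we have $R_1=-6\kappa|k|^2\cos2\theta$, where $\theta$ is the angle opposite to the central jet in the triangle of transverse momenta. Similar modulations are used in vector-boson fusion \cite{PRZ,DM2}. Aligned momenta have $\cos2\theta=1$ and symmetric events have $\cos2\theta=-1/2$, which accounts for the sign change with sphericity found in Ref.~\cite{DM}. The sphericity cannot be fully efficient, because it ignores which jet is central.

We now integrate over the azimuths at fixed $a_i$ and rapidities. The parton momentum fractions depend only on the outer jets, and Eq.~\eqref{eq:lip} gives
\begin{equation}
d\sigma^{SM}\propto\prod_{i=1}^n\frac{d\theta_i}{|k_i|^2},\qquad |k_i|=|a_ie^{i\theta_i}-a_{i+1}| .
\end{equation}
The angles are therefore independent. A jet threshold can be imposed without restricting them, by requiring $|a_i-a_{i+1}|>p_T^{\min}$.

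In Eq.~\eqref{eq:R}, a term with $i=j$ equals $|k_i|^2e^{2i\theta_i}$ and averages to zero. A term with $i<j$ is the product of $e^{2i\theta_i}(a_ie^{i\theta_i}-a_{i+1})$, of $e^{2i\theta_j}(a_j-a_{j+1}e^{i\theta_j})$, and of a factor $e^{2i\theta_l}\cos\theta_l$ for each intermediate gluon. For $|k|=|ae^{i\theta}-b|$, geometric series give
\begin{align}
\oint\frac{d\theta}{2\pi}\frac{e^{2i\theta}(ae^{i\theta}-b)}{|k|^2}&=-\frac{a^2}{b^3}\,\Theta(b-a),\nonumber\\
\oint\frac{d\theta}{2\pi}\frac{e^{2i\theta}(a-be^{i\theta})}{|k|^2}&=\frac{b^2}{a^3}\,\Theta(a-b),\nonumber\\
\oint\frac{d\theta}{2\pi}\frac{e^{im\theta}}{|k|^2}&=\frac{r^{|m|}}{|a^2-b^2|},
\end{align}
with $r=\min(a/b,b/a)$. Writing $(z)_+=\max(z,0)$, we obtain
\begin{align}
\langle R_n\rangle_\theta=\frac{6C_G}{\Lambda^2}\sum_{i<j}\,&\frac{a_i^2\,(a_{i+1}^2-a_i^2)_+}{a_{i+1}^3}\,
\frac{a_{j+1}^2\,(a_j^2-a_{j+1}^2)_+}{a_j^3}\nonumber\\
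&\times\prod_{i<l<j}\frac{r_l+r_l^3}{2}.
\label{eq:Ravg}
\end{align}
For three jets the sum is empty and the cancellation is complete. For four or more, no term in the sum is negative, and the sum is positive whenever the sequence $a_1,\dots,a_{n+1}$ rises and later falls. The interference then has the sign of $C_G$, and no further cancellation occurs in any region defined by the $a_i$ and the rapidities. For example, four-jet events with $a_1^2=a_3^2=a_2^2/2$ have $\langle R_2\rangle_\theta=3C_Ga_2^2/(8\Lambda^2)$.

This provides a mechanism by which the four-jet interference can compete with the three-jet one despite its extra power of $\alpha_s$. The samples of Ref.~\cite{DM} have different cuts and are not restricted to large gaps, so we do not attempt a numerical comparison.

\subparagraph{Extraction of $C_G/\Lambda^2$}
The ordering of all jets can be relaxed. We require only that the two most forward jets be far in rapidity from each other and from the rest of the event. With $p_1$ and $p_2$ their transverse momenta,
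\begin{equation}
q_1=-p_1,\qquad k=p_2,\qquad q_2=-(p_1+p_2).
\end{equation}
We write $a=|q_1|$, $b=|q_2|$ and $\theta=\phi_1-\phi_2$. The rest of the event is an arbitrary cluster $B$.

Events may be selected or weighted by any function of $a$, $b$, the rapidities and the momenta in $B$, provided that it is invariant under rotations of $B$ about the beam and removes the soft and collinear regions. The scale choices must obey the same condition. As before, $|a-b|>p_T^{\min}$ keeps the second jet above threshold.

Since $F$ is a single parton, $\delta\alpha$, $K_F$ and $\bar K_F$ do not interfere. For $h=+$, the remaining terms of $\M+\delta\M$ follow from Eq.~\eqref{eq:lip} by the replacement
\begin{equation}
\beta\to\big(1-3\kappa|k|^2e^{2i\theta}\big)\beta+\delta\beta
+3\kappa\,e^{2i\phi_1}\frac{ae^{i\theta}-b}{b}\,\bar K_B .
\end{equation}
We sum over the states of $B$ and integrate over its phase space at fixed $q_2$, including the weight and the parton density. By rotational covariance, the sums of $|\beta|^2$ and $\delta\beta\,\beta^*$ are independent of $\phi_2$, and that of $\bar K_B\beta^*$ is proportional to $e^{-2i\phi_2}$. For $h=-$ the angular factors are conjugated. Through order $1/\Lambda^2$,
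\begin{align}
|k|^2\frac{d\sigma}{d\theta}=\mathcal N\Big\{1+\eta&-6|k|^2\,\re\big(\kappa e^{2i\theta}\big)\nonumber\\
&+\re\big[\lambda\,e^{2i\theta}(ae^{i\theta}-b)\big]\Big\}.
\label{eq:dist}
\end{align}
All information on $B$ is contained in $\mathcal N$ and in the $\Ord(1/\Lambda^2)$ quantities $\eta$ and $\lambda$, none of which depends on $\theta$.

The second harmonic depends on $\lambda$, and hence on the additional jets. The first harmonic does not. Since $|k|^2=a^2+b^2-2ab\cos\theta$, the coefficient of $e^{i\theta}$ in Eq.~\eqref{eq:dist} is $3\mathcal N\kappa ab$, and the constant term is $\mathcal N(1+\eta)$. Averaging over the selected events,
\begin{equation}
\frac{C_G+i\tilde C_G}{\Lambda^2}=\frac{\big\langle|k|^2e^{-i\theta}\big\rangle}{3\,\big\langle|k|^2\,ab\big\rangle}+\Ord(1/\Lambda^4).
\label{eq:moment}
\end{equation}
The relation holds for each partonic channel and each multiplicity, and therefore for any sum of them. Its numerator vanishes in the SM at this accuracy, and it involves neither $\alpha_s$ nor the parton densities. Eliminating $\lambda$ between the second and third harmonics gives a further relation with the same properties,
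\begin{equation}
\big\langle|k|^2\big(ae^{-2i\theta}+be^{-3i\theta}\big)\big\rangle=-3\kappa\,\big\langle|k|^2a^3\big\rangle ,
\end{equation}
which can serve as a consistency test.

The statistical error also follows in closed form. At fixed $a$ and $b$, the SM distribution gives $\langle|k|^2\rangle=|a^2-b^2|$ and $\langle|k|^4\cos^2\theta\rangle=|a^2-b^2|(a^2+b^2)/2$, with the same value for $\sin^2\theta$. For $N_\text{ev}$ events, Eq.~\eqref{eq:moment} thus determines each coefficient with a standard deviation
\begin{equation}
\Delta\!\left(\frac{C_G}{\Lambda^2}\right)=\frac{1}{ab}\sqrt{\frac{a^2+b^2}{18\,N_\text{ev}\,|a^2-b^2|}}\,.
\end{equation}
For three jets, the optimal observable has $\langle R_1^2\rangle=18\kappa^2|a^2-b^2|(a^2+b^2)$ for real $\kappa$. Independence of the rest of the event therefore costs a factor $(a^2+b^2)/(ab)$ in the error, which is 2.5 for $a=2b$.

\subparagraph{Conclusions}
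We have extended the revival of the $O_G$ interference from three jets to any number, in the limit of large rapidity separations. One explicit function of the transverse momenta recovers all of $\sigma^{|\text{meas}|}$ at each multiplicity. From four jets on, a pole-free exchange leaves an interference of definite sign even after the azimuths are integrated out. A moment of two forward jets measures the CP-even and CP-odd coefficients without any knowledge of the other jets.

These results hold at tree level and leading power, and we do not derive a new numerical limit on $C_G$. At the LHC, the SM corrections of order $e^{-\Delta y}$ and $\alpha_s$ to Eq.~\eqref{eq:moment} can exceed the signal and must be computed and subtracted. Large gaps also imply a large partonic energy, which has to remain below $\Lambda$. Quantifying these effects, together with those of the parton shower, requires a dedicated simulation.

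\end{document}
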